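\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Explicit barriers for the anisotropic Bernstein problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mooney and Yang that there are nonlinear entire anisotropic minimal graphs over $\mathbb{R}^4$, with any growth rate $r^{1+\mu}$, $0 < \mu < 1/2$. The integrand is a rounded $\ell^p$ norm and the barriers are written down directly, so no foliation by minimizers has to be constructed or analyzed. The same calculations produce nonlinear entire minimal graphs over $\mathbb{R}^8$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns entire graphs in $\mathbb{R}^{n+1}$ that minimize a parametric elliptic functional
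$$A_{\Phi}(\Sigma) = \int_{\Sigma} \Phi(\nu)\,dA,$$
where $\nu$ denotes the unit normal of the oriented hypersurface $\Sigma$. We call $\Phi$ a uniformly elliptic integrand if it is one-homogeneous, it is smooth and positive away from the origin, and the set $\{\Phi < 1\}$ is uniformly convex.

For the area functional, entire critical graphs are flat when $n \leq 7$ (Bernstein, Fleming \cite{F}, De Giorgi \cite{DeG}, Almgren \cite{A}, Simons \cite{S}), and need not be when $n \geq 8$ (Bombieri-De Giorgi-Giusti \cite{BDG}). For arbitrary $\Phi$, flatness was proved by Jenkins \cite{J} for $n = 2$ and by Simon \cite{Si2} for $n = 3$. After Mooney \cite{M} found a counterexample with $n = 6$, Mooney and Yang \cite{MY2} reached the optimal dimension $n = 4$. Our purpose is to give a simpler proof of their result, including its full range of growth rates:

\begin{thm}\label{Main}
For every $\mu \in (0,\,1/2)$ there are a uniformly elliptic integrand $\Phi$ on $\mathbb{R}^5$ and a smooth function $u: \mathbb{R}^4 \rightarrow \mathbb{R}$ whose graph minimizes $A_{\Phi}$, such that
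$$\sup_{B_r} u \sim r^{1+\mu}$$
for $r$ large. In particular, $u$ is nonlinear.
\end{thm}

We know of two earlier constructions over $\mathbb{R}^4$. Both start from the cone
$$C_{11} = \{|x| = |y|\} \subset \mathbb{R}^2 \times \mathbb{R}^2,$$
which Morgan \cite{Mor} showed to be an anisotropic minimizer, and both rest on the foliation of its sides by smooth minimizers that was obtained in \cite{MY1} by a phase plane analysis. In \cite{MY2} the asymptotic expansion of a leaf is refined, the linearized equation is solved on the leaf to give it mean curvature of either sign, and the dilations of the perturbed leaves are ``re-stacked'' into barriers. Recently Qian, Wang and Wei \cite{QWW} treated all Lawson cones by adapting the method of Simon \cite{Si3}, using the compactness and regularity theory of minimizing boundaries.

We keep the barrier scheme of \cite{BDG} and the re-stacking idea of \cite{MY2}, but we never construct a minimal leaf. There are three steps. First, we define $\Phi$ by giving its unit ball, whose equator is that of an $\ell^p$ norm away from the coordinate planes. Second, we describe a dilation-invariant foliation of $\{|y| > |x|\}$ by the slope $\tau$ of its anisotropic normal, viewed as a function of $t = |x|/|y|$. The mean curvature of the leaves is a first-order expression in $\tau$, and we exhibit slopes for which it has either sign. One is a power of $t$, and the other is a parabola joined to a linear function plus a power of $1-t$. Third, if $w$ is a homogeneous function with these leaves as level sets, we show by a single calculation that suitable sums of powers of $w$ are super- and sub-solutions.

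Several ingredients have precedents. The reduction to first order by scaling is classical, and our two slopes resemble the curves that trap the exact leaf in \cite{BDG} and \cite{MY1}; here they replace that leaf. Integrands built from high powers appear in \cite{MY1}. Near the cone, one of our homogeneous functions is a multiple of $|y|^{1+\mu} - |x|^{1+\mu}$. It is an analogue of the sub-calibration $|y|^4 - |x|^4$ of De Philippis and Paolini \cite{DP}, and the case $\mu = 1/3$ was proposed as a model in \cite{MY2}. Beyond standard elliptic theory, the only result we quote is the interior gradient estimate, which is also used in \cite{MY2}.

The three steps occupy Sections \ref{IntegrandChoice}, \ref{Foliations} and \ref{SuperSub}. We deduce Theorem \ref{Main} in Section \ref{Proof}, and in Section \ref{DiscussionSec} we apply the same argument to the area functional.

\section{Choice of Integrand}\label{IntegrandChoice}
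In this section we define $\Phi$ and record the properties that we need. Fix $\mu \in (0,\,1/2)$ and put
$$\lambda := \frac{2}{1-\mu} \in (2,\,4), \qquad m := \frac{\lambda}{\mu} > 8, \qquad a := \frac{1-2\mu}{3} \in (0,\,1/3).$$
Choose a smooth even function $G$ on $\mathbb{R}$, quadratic near $0$, such that $G'' > 0$ and $G(r) = r^{m+1}$ for $r \geq 1/2$. Below, $c$ and $C$ are positive constants that depend only on $\mu$ and $G$, and $f \sim g$ means $cg \leq f \leq Cg$.

Let $\Phi$ be the norm on $\mathbb{R}^2 \times \mathbb{R}^2 \times \mathbb{R}$ with unit ball
\begin{equation}\label{Ball}
\{(p,\,q,\,z): G(|p|) + G(|q|) + z^2 < 2\}.
\end{equation}
The defining function in (\ref{Ball}) is smooth and coercive, has positive definite Hessian, and is less than $2$ at the origin. Hence $\Phi$ is a uniformly elliptic integrand. In particular, at any nonzero point $D^2\Phi$ is nonnegative, and its kernel is the radial direction. For $\xi = (p,\,q) \in \mathbb{R}^4$ let
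$$\Psi(\xi) := \Phi(\xi,\,1), \qquad \overline{\Psi}(\xi) := \Phi(\xi,\,0).$$
These functions depend only on $|p|$ and $|q|$, and are symmetric in $p$ and $q$. The Euler-Lagrange equation of $A_{\Phi}$ for the graph of $u$ is
\begin{equation}\label{GraphEquation}
\Psi_{ij}(\nabla u)u_{ij} = 0.
\end{equation}

\begin{prop}\label{Vertical}
For $|\xi| \geq 1$ we have
$$|D^2\Psi(\xi) - D^2\overline{\Psi}(\xi)| \leq C|\xi|^{-3}, \qquad \Psi_{ij}(\xi)\xi_i\xi_j \geq c|\xi|^{-1}.$$
\end{prop}
\begin{proof}
By homogeneity, $D^2\Phi(\xi,\,z) = |\xi|^{-1}D^2\Phi(\xi/|\xi|,\,z/|\xi|)$. The first inequality follows by Taylor expansion in $z$, because $\Phi_{ij}$ is even in $z$ for $i,\,j \leq 4$. Since $(\xi,\,1)$ is in the kernel of $D^2\Phi(\xi,\,1)$, we have $\Psi_{ij}(\xi)\xi_i\xi_j = \Phi_{zz}(\xi,\,1)$. The second inequality follows because $\Phi_{zz} > 0$ on the compact set $\mathbb{S}^3 \times [0,\,1]$.
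\end{proof}

Write $\overline{\Psi}(p,\,q) = |q|\phi(|p|/|q|)$ for $q \neq 0$, so that $\phi$ is smooth, positive and even, with $\phi'' > 0$. Let $b(s) := \phi(s) - s\phi'(s)$. For unit vectors $e,\,e' \in \mathbb{R}^2$ we have
\begin{equation}\label{Normal}
\nabla \overline{\Psi}(se,\,e') = (\phi'(s)e,\,b(s)e').
\end{equation}
The slope of this vector is $T := \phi'/b$.

\begin{prop}\label{Slope}
On $[0,\,1]$ we have $b > 0$ and
\begin{equation}\label{TPrime}
\phi'' = \frac{bT'}{1 + sT}.
\end{equation}
Moreover, $T$ is an increasing diffeomorphism of $[0,\,1]$, and its inverse $S$ satisfies
$$S(\tau) = \tau^{1/m} \quad \text{for } \tau \geq 1/100.$$
\end{prop}
\begin{proof}
For $s \in [0,\,1]$ let $(\alpha,\,\beta) = (s,\,1)/\phi(s)$. Then $G(\alpha) + G(\beta) = 2$ and $\alpha \leq \beta$, so $\beta \geq 1$. By (\ref{Ball}), the vector (\ref{Normal}) is a positive multiple of $(G'(\alpha)e,\,G'(\beta)e')$. Thus $b > 0$ and $T = G'(\alpha)/G'(\beta)$, and in particular $T(0) = 0$ and $T(1) = 1$. If $\alpha \geq 1/2$ then $T = s^m$, and otherwise $T < 2^{-m} < 1/100$. Finally, $T' = \phi\phi''/b^2 > 0$ and $\phi = b(1 + sT)$, which gives (\ref{TPrime}).
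\end{proof}

\section{Foliations}\label{Foliations}
In this section we find two homogeneous functions of degree $1 + \mu$ whose level sets have anisotropic mean curvature of opposite signs. We work in
$$\Omega := \{(x,\,y) \in \mathbb{R}^2 \times \mathbb{R}^2: |y| > |x|\},$$
with the variables
$$t := |x|/|y|, \qquad \theta := 1 - t.$$

\subsection{Profiles}
By a {\it profile} we mean an increasing $C^1$ function $\tau$ from $[0,\,1]$ onto $[0,\,1]$ such that
$$\tau'(t) = \lambda + O(\theta^a).$$
Given a profile, we write $s(t) := S(\tau(t))$ and
\begin{equation}\label{EDef}
E(\tau) := 1 - \frac{\tau}{t} - \frac{1-st}{1+s\tau}\,\tau',
\end{equation}
where $\tau/t$ means $\tau'(0)$ at $t = 0$. The constants in the next proposition may depend on the profile, but we will apply it to only two.

\begin{prop}\label{Model}
For each profile $\tau$ there is a function $w \in C^2(\Omega)$ such that
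\begin{equation}\label{wEst}
w \sim |y|^{1+\mu}\theta, \qquad |\nabla w| \sim |y|^{\mu}, \qquad |D^2w| \leq C|y|^{\mu-1}\theta^{a-1},
\end{equation}
and
\begin{equation}\label{Curvature}
\overline{\Psi}_{ij}(\nabla w)w_{ij} = \frac{b(s)}{|y|}E(\tau).
\end{equation}
\end{prop}
\begin{proof}
Since $S'(1) = 1/m$, we have $s' = \mu + O(\theta^a)$. In addition $s \leq Ct$, $s = 1 + O(\theta)$ and $1 - st \sim \theta$. Define $\kappa$ on $[0,\,1)$ by $\kappa(0) = 1$ and
$$(\log \kappa)' = \frac{ts' - \mu s}{1-st}.$$
The right side is $O(\theta^{a-1})$, which is integrable. Hence $\kappa \sim 1$ and $|\kappa'| \leq C\theta^{a-1}$. Let
$$w := |y|^{1+\mu}g(t), \qquad g := (1-st)\kappa.$$
Then $g' = -(1+\mu)s\kappa$. Thus $g \in C^2([0,\,1))$ and $g'(0) = 0$, so $w$ is $C^2$ in $\Omega$, including on $\{x = 0\}$. By continuity it suffices to check the remaining claims where $x \neq 0$. There we have
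\begin{equation}\label{GradExpression}
\nabla w = (1+\mu)|y|^{\mu}\kappa\left(-s\frac{x}{|x|},\, \frac{y}{|y|}\right).
\end{equation}
The first two estimates in (\ref{wEst}) are now clear. The third follows by differentiating (\ref{GradExpression}), using $|\nabla t| \leq C/|y|$ and $s/|x| \leq C/|y|$.

By (\ref{Normal}) and (\ref{GradExpression}),
$$\nabla \overline{\Psi}(\nabla w) = \left(-\phi'(s)\frac{x}{|x|},\, b(s)\frac{y}{|y|}\right).$$
Taking the divergence and using $b'(s) = -s\phi''(s)$, we get
$$\overline{\Psi}_{ij}(\nabla w)w_{ij} = \frac{b(s)}{|y|} - \frac{\phi'(s)}{|x|} - \frac{(1-st)\phi''(s)s'}{|y|}.$$
This is (\ref{Curvature}), since $\phi'(s) = b(s)\tau$ and, by (\ref{TPrime}), $\phi''(s)s' = b(s)\tau'/(1+s\tau)$.
\end{proof}

\subsection{Model Super- and Sub-solutions}
It remains to choose the profiles.

\begin{prop}\label{Profiles}
There are profiles $\underline{\tau}$ and $\overline{\tau}$ such that, on $[0,\,1]$,
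$$E(\underline{\tau}) \geq c\theta^3, \qquad E(\overline{\tau}) \leq -c\theta^3.$$
\end{prop}
\begin{proof}
For the first profile we take
$$\tau = t^{\lambda}.$$
Where $\tau \leq 1/100$, we use only that the fraction multiplying $\tau'$ in (\ref{EDef}) is at most $1$. Since $2 < \lambda < 4$, this gives
$$E(\tau) \geq 1 - (1+\lambda)t^{\lambda-1} \geq 1 - 5\tau^{1/2} \geq 1/2.$$
Where $\tau \geq 1/100$ we have $s = t^{\mu}$. Let $\rho := -\frac{1+\mu}{2}\log t$, which is bounded on this interval and is at least $\theta/2$. The identity $\lambda - 1 = \lambda(1+\mu)/2$ gives $st = e^{-2\rho}$ and $\tau/t = e^{-\lambda\rho}$, so
\begin{align*}
(1+s\tau)E(\tau) &= (1 - e^{-\lambda\rho})(1 + e^{-(\lambda+2)\rho}) - \lambda e^{-\lambda\rho}(1 - e^{-2\rho}) \\
&= 2e^{-(\lambda+1)\rho}\left[\sinh((\lambda+1)\rho) - (\lambda+1)\sinh\rho\right].
\end{align*}
By the power series of $\sinh$, the bracket is at least $\rho^3$. Hence $E(\tau) \geq c\theta^3$.

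For the second profile, let $\theta_0 \in (0,\,1/8)$ be small and let $t_0 = 1 - \theta_0$. On $[t_0,\,1]$ we take
\begin{equation}\label{Upper}
\tau = 1 - \lambda\theta(1-\chi), \qquad \chi := \frac{3}{4}\left(\frac{\theta}{\theta_0}\right)^a.
\end{equation}
Then $\tau \geq 1/2$ and $\tau' = \lambda(1 - (1+a)\chi) \in (0,\,\lambda]$. It follows that $s = \tau^{1/m}$ and
\begin{align*}
1 - \frac{\tau}{t} &= \theta\,(\lambda(1-\chi) - 1) + O(\theta^2), \\
\frac{1-st}{1+s\tau} &= \frac{\theta}{2}\,(1 + \mu - \mu\chi) + O(\theta^2),
\end{align*}
with error terms that are uniform in $\theta_0$. Using $2/\lambda = 1 - \mu$ and $1 - 2\mu = 3a$, we obtain
\begin{align*}
E(\tau) &= \frac{\lambda\theta}{2}\left[1 + \mu - 2\chi - (1 + \mu - \mu\chi)(1 - (1+a)\chi)\right] + O(\theta^2) \\
&= -\frac{\lambda\theta}{2}\left[a(2-\mu)\chi + \mu(1+a)\chi^2\right] + O(\theta^2) \\
&\leq -a\theta\chi + C\theta^2.
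\end{align*}
Since $\chi \geq 3\theta/(4\theta_0)$, we can fix $\theta_0$ so small that $E(\tau) \leq -\theta^2$ on $[t_0,\,1]$.

On $[0,\,t_0]$ we let $\tau$ be the quadratic polynomial that vanishes at $0$ and has the same value and derivative as (\ref{Upper}) at $t_0$. We have $\tau(t_0) = 1 - \lambda\theta_0/4$ and $\tau'(t_0) = \lambda(1-3a)/4$, so
\begin{equation}\label{Junction}
\tau(t_0)/t_0 > 1 > \tau'(t_0) > 0.
\end{equation}
The polynomial is therefore concave and increasing on $[0,\,t_0]$. Thus $\tau$ is a profile, and on this interval
$$E(\tau) \leq 1 - \tau/t \leq 1 - \tau(t_0)/t_0 < 0,$$
which completes the proof.
\end{proof}

Let $\underline{w}$ and $\overline{w}$ be the functions that Proposition \ref{Model} assigns to $\underline{\tau}$ and $\overline{\tau}$. Both satisfy (\ref{wEst}), and in $\Omega$ we have
\begin{equation}\label{Signs}
\overline{\Psi}_{ij}(\nabla \underline{w})\underline{w}_{ij} \geq c\frac{\theta^3}{|y|}, \qquad \overline{\Psi}_{ij}(\nabla \overline{w})\overline{w}_{ij} \leq -c\frac{\theta^3}{|y|}.
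\end{equation}

\section{Super and Sub Solutions}\label{SuperSub}
We now turn $\overline{w}$ and $\underline{w}$ into barriers for (\ref{GraphEquation}). Let
$$\gamma := \frac{\mu}{1+\mu}, \qquad \delta := \frac{a\gamma}{2},$$
and for positive constants $\overline{A}$ and $\underline{A}$ define
$$\overline{u} := \overline{A}\left(\overline{w} + \overline{w}^{1-\delta} + \overline{w}^{1-\gamma}\right), \qquad \underline{u} := \underline{A}\left(\underline{w} - \underline{w}^{1-\delta}\right).$$
These functions are $C^2$ in $\Omega$, and by (\ref{wEst}) they extend continuously by zero to $\partial\Omega = C_{11}$.

\begin{prop}\label{Barriers}
There exists $A_0$ such that for all $\overline{A},\,\underline{A} \geq A_0$,
$$\Psi_{ij}(\nabla \overline{u})\overline{u}_{ij} < 0 \text{ in } \Omega, \qquad \Psi_{ij}(\nabla \underline{u})\underline{u}_{ij} > 0 \text{ in } \Omega \cap \{\underline{u} > 0\}.$$
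\end{prop}
\begin{proof}
We treat the two cases together, dropping the bars and writing $u = H(w)$. In the first case $w > 0$ and $H'' < 0$. In the second, $w > 1$ and $H'' > 0$. In both cases, with constants independent of $A$,
$$H' \sim A, \quad w|H''| \sim Aw^{-\delta} \qquad \text{when } w \geq 1,$$
and in the first case $H' \sim w|H''| \sim Aw^{-\gamma}$ when $w \leq 1$. Let $W := \max\{1,\,w\}$ and $P := |\nabla u|$. By (\ref{wEst}) we have $P \sim H'|y|^{\mu}$ and $|y|^{\mu} \geq cw^{\gamma}$. Therefore
\begin{equation}\label{HEst}
P \geq cAW^{\gamma}, \qquad w|H''|/H' \geq cW^{-\delta}.
\end{equation}
Take $A$ large enough that $P \geq 1$. Since $D^2\overline{\Psi}$ is homogeneous of degree $-1$,
\begin{align*}
\Psi_{ij}(\nabla u)u_{ij} &= \overline{\Psi}_{ij}(\nabla w)w_{ij} + \frac{H''}{H'^2}\Psi_{ij}(\nabla u)u_iu_j + H'\,(\Psi_{ij} - \overline{\Psi}_{ij})(\nabla u)\,w_{ij} \\
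&=: I + II + III.
\end{align*}
The terms $I$ and $II$ both have the desired sign, so it is enough to show that $|I| + |II| > |III|$. Note that $wH' \sim |y|\theta P$. From (\ref{Signs}), (\ref{wEst}), (\ref{HEst}) and Proposition \ref{Vertical} we get
$$|I| \geq \frac{c\theta^3}{|y|}, \qquad |II| \geq \frac{c|H''|}{H'^2P} \geq \frac{cW^{-\delta}}{|y|\theta P^2}, \qquad |III| \leq \frac{CH'|y|^{\mu-1}\theta^{a-1}}{P^3} \leq \frac{C\theta^a}{|y|\theta P^2}.$$
Using (\ref{HEst}) once more, we conclude that
$$|y|\theta P^2\left(|I| + |II| - |III|\right) \geq cA^2\left(\theta W^{\gamma/2}\right)^4 + cW^{-\delta} - C\theta^a.$$
Fix $\epsilon > 0$ such that $C\epsilon^a < c$. Where $\theta W^{\gamma/2} \leq \epsilon$ we have $\theta^a \leq \epsilon^aW^{-\delta}$, so the second term on the right exceeds $C\theta^a$. Elsewhere the first term does, as soon as $cA^2\epsilon^4 > C$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}
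We use two classical facts about (\ref{GraphEquation}). They hold in every dimension and for every uniformly elliptic integrand.
\begin{enumerate}
\item[(i)] For any ball $B$ and any $f \in C^{\infty}(\partial B)$, there is a unique solution $v \in C^2(\overline{B}) \cap C^{\infty}(B)$ with $v = f$ on $\partial B$. (Such data satisfy the bounded slope condition; see \cite[Section 11.3]{GT}.)
\item[(ii)] If $v$ is a smooth solution in a unit ball and $|v| \leq M$, then $|\nabla v|$ is bounded at the center of the ball by a constant that depends only on $M$, $\Phi$ and the dimension (Simon \cite{Si1}).
\end{enumerate}

\begin{proof}[{\bf Proof of Theorem \ref{Main}:}]
Let
$$f := K\,(|y|^2 - |x|^2)\,(|x|^2 + |y|^2)^{\frac{\mu-1}{2}}.$$
In $\Omega$ we have $f/K \sim |y|^{1+\mu}\theta \sim \underline{w} \sim \overline{w}$. We take $\underline{A} = A_0$, then $K$ large, and then $\overline{A} \geq A_0$ large, so that
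$$\underline{u} \leq \underline{A}\,\underline{w} \leq f \leq \overline{A}\,\overline{w} \leq \overline{u} \quad \text{in } \Omega.$$
Let $u_R$ solve (\ref{GraphEquation}) in $B_R$ with boundary values $f$. By uniqueness and the symmetries of $\Psi$, the function $u_R$ depends only on $|x|$ and $|y|$, and $u_R(y,\,x) = -u_R(x,\,y)$. Hence it vanishes on $C_{11}$. We claim that
\begin{equation}\label{Trapped}
\max\{0,\,\underline{u}\} \leq u_R \leq \overline{u} \quad \text{in } \Omega \cap B_R.
\end{equation}
These inequalities hold on the boundary of $\Omega \cap B_R$, and the maximum principle gives $u_R \geq 0$ inside. At an interior maximum of $u_R - \overline{u}$ we would have $\nabla u_R = \nabla \overline{u}$ and $D^2u_R \leq D^2\overline{u}$, contradicting Proposition \ref{Barriers}. A positive maximum of $\underline{u} - u_R$ would lie in $\{\underline{u} > 0\}$, and is excluded in the same way. This proves (\ref{Trapped}).

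By (\ref{Trapped}) and symmetry, the functions $u_R$ are bounded on compact sets independently of $R$. By (ii), so are their gradients. The equation is then uniformly elliptic on compact sets, and the De Giorgi-Nash and Schauder estimates \cite{GT} bound all higher derivatives. Along a sequence $R \rightarrow \infty$ we obtain a smooth entire solution $u$ of (\ref{GraphEquation}), which is odd under exchanging $x$ and $y$ and satisfies $\max\{0,\,\underline{u}\} \leq u \leq \overline{u}$ in $\Omega$. By (\ref{wEst}), it follows that $\sup_{B_r} u \sim r^{1+\mu}$ for $r$ large.

Finally, consider the vector field $Z := \nabla\Phi(-\nabla u,\,1)$ on $\mathbb{R}^5$, independent of the last variable. It is divergence-free by (\ref{GraphEquation}). Convexity and homogeneity give $Z \cdot \nu \leq \Phi(\nu)$ for every unit vector $\nu$, with equality when $\nu$ is the upward normal to the graph of $u$. By Stokes' theorem, each compact piece of the graph minimizes $A_{\Phi}$ among oriented hypersurfaces with the same boundary.
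\end{proof}

\section{Discussion}\label{DiscussionSec}
We close by applying the argument to minimal graphs, and by noting its limits.

\subsection{The area functional}
Let $x,\,y \in \mathbb{R}^4$ and let $\Phi$ be the Euclidean norm on $\mathbb{R}^9$, so that $S(\tau) = \tau$. Take $\mu = \lambda = 2$ and $a = 1/4$. The proof of Proposition \ref{Vertical} is unchanged. Proposition \ref{Model}, for which the only relation needed between the parameters is $\mu = \lambda S'(1)$, holds with
$$E(\tau) = 3\left(1 - \frac{\tau}{t}\right) - \frac{1 - t\tau}{1+\tau^2}\,\tau'.$$
The profile $\tau = t^2$ corresponds to $w = |y|^3 - |x|^3$, and it satisfies
$$(1+t^4)E(\tau) = \theta^3(3 + 4t + 3t^2).$$
For the function (\ref{Upper}) we find
$$E(\tau) = -\theta\left(\frac{1}{4}\chi + \frac{5}{2}\chi^2\right) + O(\theta^2),$$
and (\ref{Junction}) holds because $\tau(t_0) = 1 - \theta_0/2$ and $\tau'(t_0) = 1/8$. Thus Proposition \ref{Profiles} remains true. Sections \ref{SuperSub} and \ref{Proof} now apply word for word, and give an entire minimal graph over $\mathbb{R}^8$ with cubic growth, as in \cite{BDG}.

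\subsection{Other cones}
Like the proofs in \cite{BDG} and \cite{MY2}, ours uses the symmetry between $x$ and $y$ to know that the approximating solutions vanish on the cone. It therefore does not cover Lawson cones with factors of different dimensions. For those we refer to \cite{Si3} and \cite{QWW}.

\end{document}
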